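# Frobenius sign separation for arbitrary pairs of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur, Fité and Kedlaya bounded the least prime at which two abelian varieties $A,A'$ have Frobenius traces of opposite sign. They assumed that $\operatorname{Hom}(A,A')=0$, the Mumford–Tate conjecture, and GRH for certain motivic $L$-functions. We prove a smaller, completely explicit bound without the Mumford–Tate conjecture. We then replace the hypothesis $\operatorname{Hom}(A,A')=0$ by a condition on finite Galois modules which is necessary for such a prime to exist. Under GRH this condition is also sufficient, and it yields a prime of norm $O_{g,g'}(\log^2(2|\Delta_k|NN'))$. For $g'\le\sqrt g$ our implied constant is $g^{O(g)}$, and we show unconditionally that this order of growth is best possible.

## 1. Introduction

Let $k$ be a number field of degree $n$ and discriminant $\Delta$. Let $A,A'$ be abelian varieties over $k$ of dimensions $g,g'\ge1$ and absolute conductors $N,N'$. Call a prime $\mathfrak p$ of $k$ *separating* if both varieties have good reduction at $\mathfrak p$ and $a_{\mathfrak p}(A)\,a_{\mathfrak p}(A')<0$.

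As in [BFK2], "GRH" for a motivic $L$-function includes its analytic continuation and functional equation. The precise hypothesis is stated in §2.

### Previous results

For elliptic curves, Bucur and Kedlaya [BK] gave a conditional bound for the least separating prime. Chen, Park and Swaminathan [CPS] improved it, under GRH, to
$$p<\big((32+o(1))\log NN'\big)^2 \tag{1}$$
for semistable, non-CM, geometrically nonisogenous curves over $\mathbb Q$.

Higher dimensions were first treated in [BFK1]. The best general result I know is [BFK2, Theorem 1.1]. It assumes $\operatorname{Hom}(A,A')=0$, the Mumford–Tate conjecture, and GRH for the constituents of a virtual representation built from the four products $H^1(A)^{\otimes a}\otimes H^1(A')^{\otimes b}$ with $a,b\in\{1,2\}$. It gives a separating prime with
$$\mathrm N\mathfrak p\ll n^2\log^2(2|\Delta|)\,(gg')^4(g+g')^2\log^2(2NN'). \tag{2}$$

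### New results

**Theorem 1.** *Suppose that $\operatorname{Hom}(A,A')=0$. Assume GRH for $H^1(A)\otimes H^1(A')$ and for its tensor square. Then there is a separating prime $\mathfrak p\nmid NN'$ with*
$$\mathrm N\mathfrak p\le (gg')^4\Big(30\,\frac{\log N}{g}+30\,\frac{\log N'}{g'}+40\log|\Delta|+300\,n\Big)^2 .$$
*For two semistable elliptic curves, both constants $30$ may be replaced by $20$.*

Since $n\ll\log(2|\Delta|)$, this removes the factor $n^2(g+g')^2$ from (2). It also replaces the product of the discriminant and conductor terms by a sum, and divides each conductor term by the corresponding dimension. In the setting of (1), it replaces $32$ by $20$.

Our main result treats all pairs $A,A'$. Let $\Gamma$ be the finite group through which $\operatorname{Gal}(\bar k/k)$ acts faithfully on $\operatorname{End}((A\times A')_{\bar k})$. For $\sigma\in\Gamma$ define integers
$$\tau(\sigma)=\operatorname{tr}\big(\sigma\mid\operatorname{Hom}(A_{\bar k},A'_{\bar k})\big),\quad e(\sigma)=\operatorname{tr}\big(\sigma\mid\operatorname{End}A_{\bar k}\big),\quad e'(\sigma)=\operatorname{tr}\big(\sigma\mid\operatorname{End}A'_{\bar k}\big).$$
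We will see that $e,e'\ge0$ and $\tau^2\le ee'$. Consider the condition
$$\tau(\sigma)<\sqrt{e(\sigma)e'(\sigma)}\quad\text{for some }\sigma\in\Gamma. \tag{$*$}$$

Put $D=2(g+g')$. Let $s'$ be the dimension of the derived group of the connected $\ell$-adic monodromy group of $A'$, for the prime $\ell$ fixed in §2. Thus $s'\le g'(2g'+1)$.

**Theorem 2.** *There is an effective absolute constant $C$ with the following properties.*

*(a) If $(*)$ fails, there is no separating prime. This is unconditional.*

*(b) Suppose that $(*)$ holds. Assume GRH for the irreducible constituents of $H^1(A\times A')^{\otimes j}$ for $0\le j\le D^C$. Then there is a separating prime $\mathfrak p\nmid NN'$ with*
$$\mathrm N\mathfrak p\le D^{\,C(D+s')}\log^2(2|\Delta|NN').$$

So under GRH, if a separating prime exists at all, there is one below this bound.

**Corollary 3.** *Condition $(*)$ holds, and so Theorem 2(b) applies, in each of the following cases:*

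1. *$\operatorname{Hom}(A,A')=0$;*
2. *$A^{g'}$ and $(A')^{g}$ are not isogenous over $\bar k$;*
3. *all endomorphisms of $A_{\bar k}$ and of $A'_{\bar k}$ are defined over $k$, and $A^{g'}$ and $(A')^g$ are not isogenous over $k$.*

In particular, consider abelian varieties of a given dimension with all endomorphisms defined over $k$. Under GRH, the signs of the Frobenius traces determine the isogeny class, effectively. For signs determining a classical newform, see [KLSW].

The constant in Theorem 2 cannot be polynomial in the dimensions, as it is in Theorem 1.

**Theorem 4** (unconditional). *For every sufficiently large $g$ and every $1\le g'\le g$, there are $A,A'$ over $\mathbb Q$ of dimensions $g,g'$ such that $\log(2NN')\le g^4$, separating primes exist, and all of them exceed $(\lfloor g/2\rfloor+1)!/10$.*

Hence the factor in front of $\log^2(2|\Delta|NN')$ must be at least $g^{(1/2-o(1))g}$. Theorem 2 gives $g^{O(g)}$ when $g'\le g$ and $s'=O(g)$, in particular whenever $g'\le\sqrt g$. In that range it is optimal up to the value of $C$. I do not claim optimality for larger $s'$.

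The exponent $2$ of the logarithm is not improved. When $A'$ is a quadratic twist of an elliptic curve $A$, lowering it would improve Ankeny's conditional bound for the least quadratic nonresidue.

### Method

As in [CPS] and [BFK2], we sum a class function on the Sato–Tate group over primes. We measure its cost by the Littlewood norm, which Bellaïche [Be] used for finite groups.

The main new step is Lemma 9. Along a coset of a Hodge circle, the two traces describe an ellipse centred at the origin, and an integrality argument shows that some such ellipse has area at least $2\pi$. Hodge circles appear in [FKRS]. A theorem of Pink supplies enough substitutes for them without the Mumford–Tate conjecture.

## 2. The group and the hypothesis

Fix a prime $\ell\nmid NN'$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Put
$$V=H^1(A_{\bar k},\mathbb Q_\ell)\otimes\mathbb C,\qquad V'=H^1(A'_{\bar k},\mathbb Q_\ell)\otimes\mathbb C,\qquad U=V\oplus V'.$$
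Then $\dim U=D\ge4$. Polarizations give a symplectic form on $U$. Let $G\subset\operatorname{GSp}(U)$ be the Zariski closure of the Galois image. We use four known theorems.

* **Faltings [Fa].** The group $G$ is reductive. For every finite extension $k'/k$, the $\operatorname{Gal}(\bar k/k')$-equivariant endomorphisms of $U$ are given by $\operatorname{End}((A\times A')_{k'})\otimes\mathbb C$. Abelian varieties over $k'$ with isomorphic rational Tate modules are isogenous.
* **Bogomolov [Bo].** The group $G$ contains the scalars.
* **Pink [Pi, Theorem 5.10].** The identity component $G^0$ is generated by the images of cocharacters whose weights on $U$ lie in $\{0,1\}$.
* **Silverberg [Si, Theorem 4.1]** (see also [GK, Theorem 1.1]). The order of $\Gamma$ divides $2\prod_pp^{r_p}$, where $r_p=\sum_{i\ge0}\lfloor D/((p-1)p^i)\rfloor$. In particular $|\Gamma|\le D^{O(D)}$.

Let $K$ be a maximal compact subgroup of $G^1=G\cap\operatorname{Sp}(U)$, with Haar probability measure $\mu$. It is Zariski dense in $G^1$, and $G=\mathbb C^\times G^1$. Fix a $K$-invariant Hermitian form on $U$ with $V\perp V'$, and write $\|\cdot\|$ for operator norms.

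Let $\chi,\chi'$ be the characters of $K$ on $V,V'$. They are real valued. At a good prime $\mathfrak p\nmid\ell$, geometric Frobenius divided by $\sqrt{\mathrm N\mathfrak p}$ is a semisimple element of $G^1$ with eigenvalues of modulus $1$. It is therefore conjugate to some $y_{\mathfrak p}\in K$, and
$$\chi(y_{\mathfrak p})\chi'(y_{\mathfrak p})=a_{\mathfrak p}(A)a_{\mathfrak p}(A')/\mathrm N\mathfrak p. \tag{3}$$

A *tensor representation of degree $j$* is a $K$-stable subspace $W\subset U^{\otimes j}$. It is also $G$-stable, hence a Galois representation. Write $\chi_W$ for its character on $K$, and put $d_W=\dim W$ and $\delta_W=\dim W^K$.

For $\mathfrak p\nmid\ell$, let $I$ be the inertia group and $I^u$ the upper ramification groups. The Euler factor and conductor exponent of $W$ are
$$\det\big(1-\mathrm N\mathfrak p^{-s-j/2}\operatorname{Frob}_{\mathfrak p}\mid W^I\big)^{-1},\qquad f_{\mathfrak p}(W)=\operatorname{codim}W^I+\int_0^\infty\operatorname{codim}W^{I^u}\,du .$$
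The normalized Frobenius eigenvalues on $W^I$ have modulus at most $1$. This follows from Grothendieck's weight–monodromy theorem for abelian varieties, since the weight–monodromy property passes to tensor products. Put
$$N_W=\prod_{\mathfrak p\nmid\ell}\mathrm N\mathfrak p^{f_{\mathfrak p}(W)},\qquad Q_W=|\Delta|^{d_W}N_W.$$

**Hypothesis GRH for $W$.** The Euler product can be completed to a product $L(s,W)$ by factors at the primes above $\ell$, each with at most $d_W$ reciprocal roots, all of modulus at most $1$, so that the following holds. There are $\kappa_1,\dots,\kappa_{nd_W}\in[0,1+j/2]$ such that
$$\xi(s)=(s(s-1))^{\delta_W}Q_W^{s/2}\prod_i\Gamma_{\mathbb R}(s+\kappa_i)\,L(s,W),\qquad \Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2),$$
is entire of order $1$, satisfies $\xi(s)=\epsilon\,\overline{\xi(1-\bar s)}$ with $|\epsilon|=1$, and has all its zeros on $\Re s=1/2$.

For irreducible $W$, with the standard factors at $\ell$ and at infinity, this is [BFK2, Conjecture 2.1]. It is inherited by direct sums. We need it for only one $\ell$.

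**Lemma 5.** *(i) For $\ell$-adic representations $W_1,W_2$ and $\mathfrak p\nmid\ell$,*
$$f_{\mathfrak p}(W_1\otimes W_2)\le d_{W_2}f_{\mathfrak p}(W_1)+d_{W_1}f_{\mathfrak p}(W_2).$$
*(ii) Every tensor representation satisfies $\log N_W\le d_W\log NN'$.*

*Proof.* Let $J$ be $I$ or $I^u$. The standard inequality (i) follows from $W_1^J\otimes W_2^J\subset(W_1\otimes W_2)^J$. If $J$ acts trivially on $U$, it acts trivially on $W$. Hence $\operatorname{codim}W^J\le d_W\operatorname{codim}U^J$, which gives (ii). ∎

## 3. Sums over primes and the proof of Theorem 1

Put
$$f(t)=\max\Big(0,\,1-\frac{|t|}{\log9}\Big),\qquad w_x(v)=v^{-1/2}f\big(\log(9v/x)\big).$$
The function $w_x$ is supported on $[x/81,x]$. Its maximum is $18/(e\log 9\cdot\sqrt x)<3.02/\sqrt x$. For a class function $\Psi$ on $K$, set
$$P_x(\Psi)=\sum_{\mathfrak p\nmid\ell NN'}\Psi(y_{\mathfrak p})\,w_x(\mathrm N\mathfrak p)\log\mathrm N\mathfrak p .$$
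Let $c_0=16/(9\log9)=0.809\ldots$

**Proposition 6.** *Let $W$ be a tensor representation of degree $j$ satisfying GRH. If $\sqrt x\ge\max(100,\,20\log NN')$, then*
$$\big|P_x(\chi_W)-c_0\delta_W\sqrt x\big|\le5\delta_W+\log Q_W+nd_W\big(6.3+\log(1+j/4)\big).$$

*Proof.* Write $d=d_W$, $\delta=\delta_W$ and $-L'/L(s,W)=\sum_v\Lambda_W(v)v^{-s}$. Then $|\Lambda_W(v)|\le nd\,\Lambda(v)$. Let $\frac12+i\gamma$ run over the zeros of $\xi$, and put $\hat F(z)=\int F(t)e^{izt}dt$.

Weil's explicit formula [IK, §5.5] reads
$$\sum_\gamma\hat F(\gamma)=\delta\big(\hat F(\tfrac i2)+\hat F(-\tfrac i2)\big)+F(0)\log Q_W+\sum_iJ_{\kappa_i}(F)-\sum_v\frac{\Lambda_W(v)F(\log v)+\overline{\Lambda_W(v)}F(-\log v)}{\sqrt v}.$$
Here, with $\gamma_0$ denoting Euler's constant,
$$J_\kappa(F)=-(\log\pi+\gamma_0)F(0)+\int_0^\infty\frac{2e^{-2t}F(0)-e^{-(1/2+\kappa)t}(F(t)+F(-t))}{1-e^{-2t}}\,dt .$$
The formula holds for smooth compactly supported $F$. It extends to translates of $f$ by mollification, since $f$ is Lipschitz and $\hat f(t)=O(t^{-2})$. Note that $\hat f\ge0$ on $\mathbb R$ and $\hat f(\pm i/2)=3c_0$.

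*Step 1: take $F=f$.* The sum over $v$ has modulus at most
$$2nd\sum_{v<9}\Lambda(v)v^{-1/2}f(\log v)<2.15\,nd.$$
Put $a=2+j/2$, so that $a\ge\frac12+\kappa_i$. Using $f\ge0$, then $f(t)\ge1-t/\log9$, and Gauss's integral for $\Gamma'/\Gamma$, we get
$$J_{\kappa_i}(f)\le-\log\pi+\frac{\Gamma'}{\Gamma}\Big(\frac a2\Big)+\frac2{\log9}\sum_{r\ge0}\frac1{(a+2r)^2}\le\log(1+j/4)-0.77 .$$
The last step uses $\Gamma'/\Gamma(y)\le\log y$ and bounds the series by $\pi^2/24$. Therefore
$$\sum_\gamma\hat f(\gamma)\le6c_0\delta+\log Q_W+nd\big(1.4+\log(1+j/4)\big). \tag{4}$$

*Step 2: take $F(t)=f(t-\log(x/9))$.* This function vanishes for $t\le0$. Since the $\gamma$ are real, $|\hat F(\gamma)|=\hat f(\gamma)$, so (4) bounds the sum over zeros. The polar term is $c_0\delta(\sqrt x+9/\sqrt x)$. Also
$$|J_{\kappa_i}(F)|\le\frac{9c_0/\sqrt x}{1-(81/x)^2}<0.08 .$$

*Step 3: pass from $\sum_v\Lambda_W(v)w_x(v)$ to $P_x(\chi_W)$.* We discard three kinds of terms.

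* Proper powers of prime ideals contribute at most $1.43\cdot3.02\,nd<4.32\,nd$. Here we use the bound $\psi(x)-\theta(x)<1.43\sqrt x$ for Chebyshev's functions [RS, Theorem 13].
* Primes dividing $NN'$ contribute at most $3.02\,nd\log(NN')/\sqrt x<0.16\,nd$.
* Primes above $\ell$ contribute only if $\ell\le x$, and then at most $3.02\,nd\,(\log x)/\sqrt x<0.28\,nd$.

Finally, $6.09\,c_0<5$ and $1.4+0.08+4.32+0.16+0.28<6.3$. ∎

**Proof of Theorem 1.** Put $W=V\otimes V'$, $d=4gg'$ and $\lambda=(\log N)/g+(\log N')/g'$. By Faltings, $\delta_W=\operatorname{rk}\operatorname{Hom}(A,A')=0$. Since $W$ is self-dual as a representation of $K$, we have $\delta_{W\otimes W}\ge1$. Lemma 5(i) gives
$$\log N_W\le d\lambda/2,\qquad\log N_{W\otimes W}\le d^2\lambda.$$

Let $\sqrt x=(gg')^2(30\lambda+40\log|\Delta|+300n)$. Suppose that no $\mathfrak p\nmid NN'$ of norm at most $x$ is separating. By (3), $0\le\chi_W(y_{\mathfrak p})\le d$ at all primes contributing to $P_x$. Hence $P_x(\chi_W^2)\le d\,P_x(\chi_W)$.

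Apply Proposition 6 to both sides. Since $6.3+\log2<7$, we obtain
$$c_0\sqrt x-5\le d^2\big(\tfrac32\lambda+2\log|\Delta|+14n\big)=(gg')^2\big(24\lambda+32\log|\Delta|+224n\big).$$
As $c_0>0.8$, the left side exceeds $(gg')^2(24\lambda+32\log|\Delta|+235n)$. This is a contradiction.

For semistable elliptic curves, $N_{V\otimes V}=N^2$ and $N_{V'\otimes V'}=N'^2$. Lemma 5(i) then gives $\log N_{W\otimes W}\le8\lambda$ instead of $16\lambda$. So $24\lambda$ becomes $16\lambda$, and the same argument works with $20$ in place of $30$. ∎

## 4. Components and Hodge circles

By Faltings, $\operatorname{End}(U)^{K^0}=\operatorname{End}(U)^{G^0}$ is identified, Galois-equivariantly, with $\operatorname{End}((A\times A')_{\bar k})\otimes\mathbb C$. The conjugation action of $K$ on this space gives a surjection $\varpi\colon K\to\Gamma$ which is trivial on $K^0$.

The mean of a character over a component $yK^0$ is the trace of $y$ on the $K^0$-invariants. Apply this to $\operatorname{Hom}(V',V)$, $\operatorname{End}V$ and $\operatorname{End}V'$. For a component $Y$ with $\varpi(Y)=\sigma$, we get
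$$\operatorname{mean}_Y(\chi\chi')=\tau(\sigma),\qquad\operatorname{mean}_Y(\chi^2)=e(\sigma),\qquad\operatorname{mean}_Y(\chi'^2)=e'(\sigma). \tag{5}$$
So $e,e'\ge0$, and $\tau^2\le ee'$ by Cauchy–Schwarz. Moreover, $\tau(\sigma)=\sqrt{e(\sigma)e'(\sigma)}$ holds exactly when one of $\chi|_Y$, $\chi'|_Y$ is a nonnegative multiple of the other.

**Proof of Theorem 2(a).** If $(*)$ fails, then $\chi\chi'\ge0$ on $K$. By (3), no prime $\mathfrak p\nmid\ell$ is separating. Condition $(*)$ does not involve $\ell$, so a second choice of $\ell$ handles the remaining primes. ∎

**Proof of Corollary 3.** Suppose that $(*)$ fails, so that $\tau=\sqrt{ee'}$ on $\Gamma$.

The rank of $\operatorname{Hom}(A,A')$ is the mean of $\tau$. It is positive because $\tau\ge0$ and $\tau(1)>0$. This excludes case 1.

On $K^0$ the two characters are proportional, and evaluating at $1$ gives $g'\chi=g\chi'$ there. Thus $V^{\oplus g'}\cong(V')^{\oplus g}$ as representations of $K^0$, hence of $G^0$. By Faltings, $A^{g'}$ and $(A')^g$ are isogenous over $\bar k$. This excludes case 2.

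In case 3 the functions $e,e'$ are constant, so $\tau$ is constant. Then $\Gamma$ acts trivially on $\operatorname{Hom}(A_{\bar k},A'_{\bar k})$, and the isogeny just found is defined over $k$. This excludes case 3. ∎

Fix a Borel subgroup $B$ of $(G^1)^0$. Then $T=B\cap K^0$ is a maximal torus of $K^0$. Let $K^*$ be the normalizer of $B$ in $K$. It normalizes $T$.

**Lemma 7.** *Each component $Y$ of $K$ meets $K^*$ in a single coset $hT$, where $h$ may be chosen of finite order. Every element of $Y$ is $K^0$-conjugate to an element of $hT$.*

*Proof.* The group $K^0$ acts transitively on the Borel subgroups, and the stabilizer of $B$ is $T$. Hence $Y\cap K^*$ is a single coset $hT$. The closure of $\langle h\rangle$ is the product of a subtorus of $T$ and a finite group, so $hT$ contains an element of finite order. Finally, every automorphism of a connected linear algebraic group preserves some Borel subgroup [St, Theorem 7.2]. This gives the last assertion. ∎

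**Lemma 8.** *The real vector space $\operatorname{Lie}T$ is spanned by elements $X$ satisfying $X^2=-1$ in $\operatorname{End}U$.*

*Proof.* The group $T_G=\mathbb C^\times T_{\mathbb C}$ is a maximal torus of $G^0$. Let $\mathfrak a\subset\operatorname{Lie}T_G$ be spanned by the derivatives $\dot\nu$ of those cocharacters $\nu$ of $T_G$ whose weights lie in $\{0,1\}$. It is stable under the Weyl group.

The Cartan subalgebras of the simple ideals of $\operatorname{Lie}G$ are pairwise nonisomorphic, nontrivial, irreducible modules for the Weyl group. Hence $\mathfrak a$ is the sum of some of them and a subspace of the centre. That subspace and the corresponding simple ideals span an ideal of $\operatorname{Lie}G$ containing all $G^0$-conjugates of all the $\dot\nu$. Every cocharacter is conjugate into $T_G$, so by Pink's theorem this ideal is $\operatorname{Lie}G$. Thus $\mathfrak a=\operatorname{Lie}T_G$.

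If $\nu$ is not scalar, both weights $0$ and $1$ occur. By nondegeneracy, $\nu(t)$ then multiplies the symplectic form by $t$. So $X=i(2\dot\nu-1)$ lies in $\operatorname{Lie}T_{\mathbb C}$. Its eigenvalues are $\pm i$, so $X\in\operatorname{Lie}T$ and $X^2=-1$. These elements span $\operatorname{Lie}T_G$ modulo scalars, and hence they span $\operatorname{Lie}T$. ∎

For such an $X$ we have $e^{\theta X}=\cos\theta+X\sin\theta$. In particular the matrix $X=e^{\pi X/2}$ lies in $T$. If $\varphi$ is the character of a subrepresentation of $U$, then
$$\varphi(ye^{\theta X})=\varphi(y)\cos\theta+\varphi(yX)\sin\theta\qquad(y\in K). \tag{6}$$

**Lemma 9.** *Let $\varphi,\varphi'$ be real-valued characters of subrepresentations $W,W'$ of $U$. Suppose that they are linearly independent on some component of $K$. Then there are $y\in K$ and $X\in\operatorname{Lie}T$ with $X^2=-1$ such that*
$$\omega_X(y):=\varphi(y)\varphi'(yX)-\varphi(yX)\varphi'(y)$$
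*satisfies $|\omega_X(y)|\ge2$. Moreover $\omega_X(ye^{\theta X})=\omega_X(y)$ for all $\theta$.*

The point $y$ need not lie in the given component.

*Proof.* The last assertion follows from (6). Also by (6), $\omega_X=\varphi\,\partial_X\varphi'-\varphi'\,\partial_X\varphi$, where $\partial_X$ is differentiation along right translation by $e^{\theta X}$.

By Lemma 7, $\varphi$ and $\varphi'$ are independent on a coset $hT$, with $h\in K^*$ of finite order $q$. Suppose that $\omega_X$ vanishes on $hT$ for every $X\in\operatorname{Lie}T$ with $X^2=-1$. By Lemma 8, $\varphi'/\varphi$ is then locally constant on the nonempty open subset of $hT$ where $\varphi\neq0$. By analyticity the two functions are dependent on $hT$, a contradiction. So we may fix $X$ with $\omega_X|_{hT}\ne0$.

The element $h$ permutes the weights of $T$ on $U$. Let $\Phi$ be the set of weights it fixes. For $t\in T$,
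$$\varphi(ht)=\sum_{\alpha\in\Phi}b_\alpha\,\alpha(t),\qquad\varphi'(ht)=\sum_{\alpha\in\Phi}b'_\alpha\,\alpha(t).$$
Here $b_\alpha,b'_\alpha\in\mathbb Z[\zeta_q]$ are the traces of $h$ on the weight spaces $W_\alpha,W'_\alpha$. Write $\alpha(e^{\theta X})=e^{i\epsilon_\alpha\theta}$ with $\epsilon_\alpha=\pm1$. Then
$$\frac{\omega_X(ht)}{2i}=\sum_{\alpha,\beta\in\Phi}\frac{\epsilon_\beta-\epsilon_\alpha}{2}\,b_\alpha b'_\beta\,(\alpha\beta)(t). \tag{7}$$
The Fourier coefficients of (7) lie in $\mathbb Z[\zeta_q]$, and one of them is nonzero. Some conjugate of that coefficient, say under $\zeta_q\mapsto\zeta_q^a$ with $(a,q)=1$, has modulus at least $1$.

Now replace $h$ by $h^a$. This does not change $\Phi$, and it applies $\zeta_q\mapsto\zeta_q^a$ to every $b_\alpha$ and $b'_\alpha$. So $t\mapsto\omega_X(h^at)$ has a Fourier coefficient of modulus at least $2$. Its maximum modulus is therefore at least $2$. ∎

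## 5. Proof of Theorem 2(b)

Let $H$ be the product of those simple factors of the derived group of $K^0$ which act trivially on $V'$. Let $S$ be the product of the remaining simple factors. Then $H$ is connected and normal in $K$, and $\dim S=s'$.

For a function $F$ on $K$, put
$$\mathcal EF(y)=\int_HF(yh)\,dh.$$
The operator $\mathcal E$ sends the character of $W$ to the character of $W^H$. It preserves means over components, and it commutes with multiplication by $H$-invariant functions such as $\chi'$. Averaging over $H$ is what lets the final exponent depend on $s'$ rather than on $\dim K$.

Put $u=\chi/D$ and $u'=\chi'/D$, and define
$$F_1=uu',\qquad F_2=\tfrac12\,uu'(1-u).$$
Both are class functions bounded by $1$ in modulus. Each can be negative only where $\chi\chi'<0$.

### 5.1. A point of definite negativity

**Lemma 10.** *If $(*)$ holds, there are $F\in\{F_1,F_2\}$ and $z\in K$ with $\mathcal EF(z)\le-D^{-15}$.*

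*Proof.* Let $\chi_0=\mathcal E\chi$. It is the character of $V^H$ and is real valued, and $\mathcal EF_1=\chi_0\chi'/D^2$.

*Case 1: $\tau(\sigma)<0$ for some $\sigma$.* By (5), $\chi_0\chi'$ has mean $\tau(\sigma)\le-1$ on some component. So $\mathcal EF_1\le-D^{-2}$ somewhere.

*Case 2: $\chi_0$ and $\chi'$ are independent on some component.* Apply Lemma 9 to this pair. Along the curve $ye^{\theta X}$ we have
$$\chi_0=r\cos(\theta-\theta_1),\qquad\chi'=r'\cos(\theta-\theta_2),$$
with $0<r,r'\le D$ and $rr'|\sin\alpha|\ge2$, where $\alpha=\theta_1-\theta_2$. The minimum of $\chi_0\chi'$ on this curve is
$$-\tfrac12rr'(1-\cos\alpha)\le-\tfrac14rr'\sin^2\alpha\le-\frac1{rr'}\le-D^{-2}.$$
So $\mathcal EF_1\le-D^{-4}$ somewhere.

*Case 3: neither of the above holds.* By $(*)$, we have $0\le\tau(\sigma)<\sqrt{e(\sigma)e'(\sigma)}$ for some $\sigma$. By (5), $\chi$ and $\chi'$ are then independent on some component.

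Apply Lemma 9 to $\chi,\chi'$. Move $y$ along its curve so that $\chi'(ye^{\theta X})=r'\sin\theta$ with $r'>0$. Then $|\chi(y)|\,r'\ge2$, and hence
$$|\chi(y)|\ge2/D,\qquad r'\ge2/D .$$
The function $\chi'$ is not identically zero on the component of $y$. Since Case 2 fails, $\chi_0$ is a multiple of $\chi'$ on that component. In particular $\chi_0(y)=0$.

Let $z=ye^{\theta X}$, where $0<\theta<\pi/2$ and $\sin\theta=\frac12D^{-6}$. By (6),
$$|\mathcal Eu(z)|\le\tfrac12D^{-6},\qquad u'(z)\ge D^{-8},\qquad|u(z)|\ge2D^{-2}\cos\theta-\tfrac12D^{-6}\ge D^{-2}.$$

The function $h\mapsto u(zh)$ lies in the space of matrix coefficients of $U|_H$. This is a translation-invariant subspace of $L^2(H)$ of dimension at most $D^2$. For an orthonormal basis $(\phi_i)$ of such a space, $\sum|\phi_i|^2$ is constant and equal to the dimension. Cauchy–Schwarz therefore gives
$$u(z)^2\le D^2\,\mathcal E(u^2)(z).$$
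Thus $\mathcal E(u^2)(z)\ge D^{-6}$, and
$$\mathcal EF_2(z)=\tfrac12u'(z)\big(\mathcal Eu(z)-\mathcal E(u^2)(z)\big)\le-\tfrac14D^{-14}\le-D^{-15}.\qquad∎$$

### 5.2. A volume estimate

Below, $C_1,C_2,\dots$ denote effective positive absolute constants. Let $K_\varepsilon=\{y\in K:\|y-1\|\le\varepsilon\}$.

**Lemma 11.** *For $0<\varepsilon\le1$ we have $\mu(K_\varepsilon H)\ge(\varepsilon/D)^{C_1(D+s')}$.*

*Proof.* By Lemma 7, $K/K^0\cong K^*/T$. This group permutes the weights of $T$ on $U$, of which there are at most $D$. Let $K'$ consist of the elements of $\ker\varpi$ whose component fixes every weight. Then $[K:K']\le|\Gamma|\,D!$.

An element of $K'\cap K^*$ centralizes $T$, because $U$ is faithful. An automorphism of a compact connected Lie group which fixes a maximal torus pointwise is inner. Hence $K'=ZK^0$, where $Z$ is the centralizer of $K^0$ in $K'$. Since $Z$ contains the centre of $K^0$, we get $K'=ZSH$.

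*A net in $Z$.* The group $Z$ is contained in $\operatorname{End}(U)^{K^0}$. It also commutes with this algebra, because $Z\subset\ker\varpi$. So $Z$ is abelian, and it is diagonal in some orthonormal basis of $U$. Divide each of the $D$ unit circles into arcs of length at most $\varepsilon/2$, and choose a point of $Z$ in each product of arcs that meets $Z$. This gives an $\varepsilon/2$-net in $Z$ with at most $(16/\varepsilon)^D$ points.

*A net in $S$.* Every element of the semisimple group $S$ is conjugate to some $e^X$ with $X$ in a closed fundamental alcove. Thus $|\alpha(X)|\le2\pi$ for all roots $\alpha$. In an irreducible constituent of $U|_S$, the weights sum to zero, and any two are joined by fewer than $D$ root steps. Hence $\|X\|\le2\pi D$.

So $S$ is the exponential of the ball of radius $2\pi D$ in the $s'$-dimensional normed space $\operatorname{Lie}S$. The exponential is $1$-Lipschitz on skew-Hermitian matrices. Thus $S$ has an $\varepsilon/2$-net with at most $(1+8\pi D/\varepsilon)^{s'}$ points.

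It follows that $K$ is covered by at most
$$|\Gamma|\,D!\,(16/\varepsilon)^D(1+8\pi D/\varepsilon)^{s'}$$
left translates of $K_\varepsilon H$. Silverberg's bound on $|\Gamma|$ finishes the proof. ∎

### 5.3. The test function

**Proposition 12.** *If $(*)$ holds, there is a real class function $\Psi$ on $K$ with the following properties.*

1. *If $\Psi(y)<0$, then $\chi(y)\chi'(y)<0$.*
2. *$\int\Psi\,d\mu\le-D^{-C_2(D+s')}$.*
3. *$\Psi$ is a finite sum $\sum_Wc_W\,\chi_W/d_W$ with $\sum_W|c_W|\le1$, over irreducible tensor representations of degree at most $D^{C_2}$.*

*Proof.* Take $F$ and $z$ from Lemma 10, and put $\eta=D^{-15}$. Let $R$ be the representation of $K$ on $(U^{\otimes2}\oplus U^{\otimes3})^H$. It is trivial on $H$, its character is real, and $1\le d_R\le D^4$.

The function $\mathcal E(uu')$ is $D^{-2}$ times the character of a subrepresentation of $R$ of dimension at most $D^2$. Likewise, $\mathcal E(u^2u')$ is $D^{-3}$ times the character of one of dimension at most $D^3$. Hence, for all $y\in K$,
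$$|\mathcal EF(y)-\mathcal EF(z)|\le\|R(y)-R(z)\|\le3\|y-z\|. \tag{8}$$

Using the Hilbert–Schmidt norm, define the $H$-invariant function
$$\beta(y)=\frac12+\frac{\chi_R(z^{-1}y)}{2d_R}=1-\frac{\|R(y)-R(z)\|_{\rm HS}^2}{4d_R}\in[0,1].$$
Let $m=D^c$, where $c\ge40$ is an absolute integer to be chosen. Put $\varepsilon=1/(3\sqrt m)$ and
$$\Omega=\{y\in K:\|R(y)-R(z)\|\le\eta/2\}.$$
We have three estimates.

* On $\Omega$, (8) gives $\mathcal EF\le-\eta/2$.
* Outside $\Omega$, we have $\beta\le1-\eta^2/(16d_R)\le1-D^{-36}$.
* On $zK_\varepsilon H$, we have $\|R(y)-R(z)\|\le m^{-1/2}$. So this set lies in $\Omega$, and on it $\beta^m\ge(1-\frac1{4m})^m\ge\frac34$.

Since $\varepsilon/D\ge D^{-c}$, Lemma 11 gives
$$\int F\beta^m\,d\mu=\int(\mathcal EF)\,\beta^m\,d\mu\le-\tfrac38D^{-15-cC_1(D+s')}+\exp(-D^{c-36}).$$
We have $D\ge4$ and $D+s'\le D^2$. So for a sufficiently large absolute $c$, the second term is at most half the modulus of the first. Fix such a $c$.

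Now put
$$b(y)=\int_K\beta(aya^{-1})^m\,d\mu(a),\qquad\Psi=Fb.$$
Property 1 holds because $b\ge0$. Since $F$ is a class function, $\int\Psi\,d\mu=\int F\beta^m\,d\mu$. This gives property 2.

For property 3, expand $\beta^m$ by the binomial theorem and decompose the tensor powers of $R$. This writes $\beta(y)^m$ as a convex combination of functions $\chi_W(z^{-1}y)/d_W$, with $W$ irreducible of degree at most $3m$. By Schur's lemma, the conjugation average of such a function is
$$\frac{\chi_W(z^{-1})}{d_W}\cdot\frac{\chi_W(y)}{d_W},$$
and the first factor has modulus at most $1$.

So $b$ is a combination of normalized characters $\chi_W/d_W$ whose coefficients have moduli summing to at most $1$. The same is true of $F$, with degrees at most $3$. A product of two normalized characters is a convex combination of normalized irreducible characters. This proves property 3, with degrees at most $3m+3$. ∎

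### 5.4. Conclusion

Put $\mathcal L=\log(2|\Delta|NN')$. Minkowski's bound gives $n\ll\mathcal L$, and Lemma 5(ii) gives $\log Q_W\le d_W\mathcal L$.

Apply Proposition 6 to each term of the expansion in Proposition 12(3). For $\sqrt x\ge\max(100,20\log NN')$ we get
$$P_x(\Psi)\le c_0\sqrt x\int\Psi\,d\mu+C_3\,\mathcal L\log D\le-c_0\sqrt x\,D^{-C_2(D+s')}+C_3\,\mathcal L\log D .$$
Take $\sqrt x=D^{C_4(D+s')}\mathcal L$ with $C_4$ sufficiently large. Then $x$ is admissible and $P_x(\Psi)<0$. Hence $\Psi(y_{\mathfrak p})<0$ for some $\mathfrak p\nmid\ell NN'$ of norm at most $x$. By Proposition 12(1) and (3), this prime is separating. ∎

## 6. Proof of Theorem 4

Put $r=\lfloor g/2\rfloor+1$, so that $g-r\in\{r-2,r-1\}$.

**A polynomial with no small split prime.** Let $M=r\cdot r!$. Choose a monic polynomial $P$ of degree $r$ whose other coefficients are independent and uniform in $\{1,\dots,M\}$.

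For a prime $p\le r!/10$, a coefficient lies in a given class modulo $p$ with probability at most $1/p+1/M\le(1+1/r)/p$. There are $\binom{p+r-1}{r}$ monic polynomials of degree $r$ over $\mathbb F_p$ that are products of linear factors. So $P$ splits into linear factors modulo $p$ with probability at most
$$e\,p^{-r}\binom{p+r-1}{r}=\frac e{r!}\prod_{i=0}^{r-1}\Big(1+\frac ip\Big).$$
This expression decreases in $p$, so it is at most $e(r+1)2^{-r}$. For $p>r^2$ it is at most $e^{3/2}/r!$.

The discriminant of $P$ has degree $r-1$ in the constant coefficient, so it vanishes with probability at most $(r-1)/M$. For large $r$,
$$e\,r^2(r+1)2^{-r}+\frac{e^{3/2}}{10}+\frac{r-1}M<1 .$$
Hence some separable $P$ splits modulo no prime $p\le r!/10$. Fix one. Hadamard's inequality for the resultant gives $\log|\operatorname{disc}P|\ll r^2\log r$.

**The varieties.** Let $q$ be a prime factor of $2|\operatorname{disc}P|+1$, and let $\epsilon$ be the quadratic character of conductor $q$. Let $E/\mathbb Q$ be an elliptic curve of conductor $11$. It has no complex multiplication. Let $E^\epsilon$ be its twist by $\epsilon$, and let $L$ be the étale algebra $\mathbb Q[X]/(P)$. Put
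$$A=\operatorname{Res}_{L/\mathbb Q}(E^\epsilon_L)\times E^{g-r},\qquad A'=E^{g'}.$$
If $\Pi$ is the permutation representation on the roots of $P$, then
$$H^1(A)\cong H^1(E)\otimes\big((\epsilon\otimes\Pi)\oplus\mathbf 1^{\oplus(g-r)}\big).$$
The conductor of $\Pi$ divides $\operatorname{disc}P$. So Lemma 5(i) gives
$$\log N\le g\log11+2r\log q+2\log|\operatorname{disc}P|\ll g^3\log g .$$
Since $N'=11^{g'}$, we have $\log(2NN')\le g^4$ for large $g$.

**The separating primes.** Let $p$ be a prime of good reduction for $A$ and $A'$. Then $\epsilon\otimes\Pi$ is unramified at $p$. Since $\Pi$ contains $\mathbf 1$, both $\epsilon$ and $\Pi$ are unramified at $p$. Let $\nu(p)$ be the number of roots of $P$ fixed by Frobenius. Then
$$a_p(A)\,a_p(A')=g'\,a_p(E)^2\big(g-r+\epsilon(p)\nu(p)\big).$$
A permutation of $r$ objects cannot have exactly $r-1$ fixed points. So $p$ is separating if and only if
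$$a_p(E)\ne0,\qquad\epsilon(p)=-1,\qquad\nu(p)=r .$$
The last condition forces $P$ to split modulo $p$. Hence every separating prime exceeds $r!/10$.

The character $\epsilon$ is ramified at $q$, while the splitting field of $P$ is not. By Chebotarev's theorem, the last two conditions therefore hold on a set of positive density. The primes with $a_p(E)=0$ have density zero [Se]. So separating primes exist. ∎
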